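\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Area}{\mathrm{Area}}

\title{Exact self-dual Yang-Mills fields with an area law for all planar loops,
and exact self-dual fields with prescribed lattice Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article constructs smooth solutions of the source-free Euclidean ${\rm SU}(N)$ Yang-Mills equation on all of $\R^4$ which confine in the sense of Wilson. They are self-dual and have bounded field strength. Each is an explicit vector potential plus a correction given by a convergent iteration. In a first family of solutions, the Wilson loop averaged over its position obeys an area law for every simple planar loop, in every plane, and for every representation of nonzero $N$-ality. A second family reproduces the link variables of an arbitrary lattice gauge field exactly. As a consequence, at any coupling, all Wilson loop expectations of the lattice path integral are position averages in a single classical solution. Another member of this family has a linear plus Coulomb potential and screens adjoint charges. The quantum fluctuations around all these solutions have no negative modes, and their nonzero spectrum is separated from zero by a gap.

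\section{Introduction}

Heavy quarks are said to be confined when the Wilson loop decays exponentially with the enclosed area \cite{Wil}. A semiclassical account of this behavior needs classical fields which produce the area law and are stable enough to expand around. Self-dual fields are the natural candidates, because they minimize the action. Gonz\'alez-Arroyo and Montero \cite{GAM} asked whether self-dual configurations can have a nonzero string tension. They found numerical evidence that they can, using nearly self-dual lattice fields and loops of size up to $7\times7$.

Fukushima and Sato \cite{FS14,FS17} proposed an explicit classical potential with a linear term in the quark potential, and added a Coulomb term from Gaussian fluctuations. Their potential points in a fixed color direction, and it jumps across two hyperplanes, on which the field equation is not imposed. Their area law concerns rectangles which lie in one plane, are centered on one line, and begin near one initial time.

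We remove these restrictions, for every $N\ge2$, and prove three results. First, there are smooth self-dual solutions with bounded field strength whose position-averaged Wilson loop satisfies
\[
|\overline W(\Gamma)|\le\exp[-\sigma\,\Area(\Gamma)+c\,|\Gamma|],\qquad\sigma>0,
\]
for all simple planar loops $\Gamma$, where $|\Gamma|$ is the perimeter. This answers the question of \cite{GAM} for exact solutions in the continuum and for arbitrarily large loops. Second, every lattice gauge field, however rough, is the set of link holonomies of a smooth self-dual solution, with a bound on the field strength that is independent of the lattice field. This yields solutions with an exactly calculable linear plus Coulomb potential, and solutions which reproduce the full lattice quantum averages. Third, all these solutions are stable, and their fluctuation operator has a gap above its zero modes. We also show that an area law of this kind requires both an average and a non-commuting field.

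Several ingredients come from earlier work. The idea of cancelling the unwanted half of the curvature by many small instantons, and the Green's function norm used to control the remainder, are due to Taubes \cite{Tau}. Donaldson used them for his Runge approximation theorem \cite{Don}. Solutions of infinite action on other four-manifolds were constructed in \cite{Tsu,MT}. The disordering of a Wilson loop by independent center vortices is the standard vortex mechanism \cite{tH78,Gre}, and position averages in one large configuration are used in master-field simulations \cite{Lus17}. What we add is a gluing construction with uniform bounds on flat $\R^4$, exact control of infinitely many holonomies, and a proof that the area law survives the nonlocal correction which turns vortices into a solution.

Our results differ from other approaches as follows. Meron and dyon ensembles \cite{LNT,DP} rest on superpositions or on long-distance approximations. The area laws on twisted $\R^2\times T^2$ \cite{TU} and for symmetric instantons \cite{Kon} use the dilute gas approximation and loops in distinguished planes. The recent ADHM treatment \cite{HT} concerns a single self-dual vortex on $\R^2\times T^2$ and assumes a scaling ansatz. Constant self-dual fields \cite{Leu} are exact solutions, but we shall see that no ensemble of them with bounded strength has an area law. Smooth interpolations of lattice fields \cite{Lus82,Wit} do not impose a field equation. The rigorous area laws of \cite{OS,CNS} concern the lattice quantum theory at strong coupling. In contrast with that theory, our probability measures on solutions are chosen rather than derived from the action, and we make no claim about the continuum limit of the quantum theory.

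Section 2 constructs the solutions and proves the area law. Section 3 represents lattice fields by solutions. Section 4 treats quantum fluctuations and the Coulomb term, and Section 5 gives the conclusions.

\section{Self-dual vector potentials with an area law}

\subsection{Classical field configuration}

We use anti-Hermitian potentials, with $F_A=dA+A\wedge A$, and write $F^+_A$ for the self-dual part of $F_A$. We shall solve
\begin{equation}
F_A^+=0. \label{asd}
\end{equation}
This implies the Yang-Mills equation by the Bianchi identity. A reflection exchanges the two dualities, so we simply call such fields self-dual. The holonomy is $\Hol={\rm P}\exp\int A$, with later points to the right. For an irreducible representation $\rho$ we put
\[
W_\rho(\Gamma;A)=\frac{{\rm Tr}\,\rho(\Hol_\Gamma A)}{\dim\rho}.
\]
The $N$-ality $k$ is defined by $\rho(\omega)=\omega^k$, where $\omega=e^{2\pi i/N}$. The letter $C$ denotes constants which depend only on $N$ and on auxiliary functions fixed once and for all. In particular, $C$ never depends on the parameters $\eps$ and $\ell$ introduced below.

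Let $\mathcal S$ be the union of the links of $\Z^4$ and the centers of its unit cells, and let $\delta(x)$ be the distance from $x$ to $\mathcal S$. Let $\eta^\alpha$ and $\bar\eta^\alpha$ be the 't~Hooft symbols \cite{tH76}. At each center we place the BPST solution \cite{BPST}
\[
\frac{2\bar\eta^\alpha_{\mu\nu}y_\nu\tau_\alpha}{1+|y|^2},
\]
where $y$ is measured from the center, and the $\tau_\alpha$, with $[\tau_\alpha,\tau_\beta]=\epsilon_{\alpha\beta\gamma}\tau_\gamma$, act irreducibly on $\mathbb C^N$. We multiply it by a radial cutoff equal to $1$ for $|y|\le1/10$ and to $0$ for $|y|\ge1/5$. The resulting periodic potential is called $B_*$. On the ball $D$ of radius $1/40$ about any center, adjoint fields $u$ satisfy
\begin{equation}
\int_D|u|^2\le C\int_D|\nabla_{B_*}u|^2. \label{poinc}
\end{equation}
Otherwise Rellich's theorem would give a nonzero covariantly constant $u$. Such a $u$ commutes with the curvature, hence with all $\tau_\alpha$. Being traceless, it vanishes by Schur's lemma.

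Let $Q$ run over the open unit cubes centered at points of $\frac12\Z^4$. Modulo $\Z^4$ they form 16 classes $s$, and cubes of one class are disjoint. Fix a periodic partition of unity $\theta_Q\in C_c^\infty(Q)$. Fix also a smooth periodic function $0\le\zeta\le1$, with $\zeta=0$ for $\delta\le1/20$ and $\zeta=1$ for $\delta\ge1/10$.

The construction starts from a \emph{seed}. This is a smooth connection $B$ on $\R^4$, with a choice of gauge on each $Q$, such that
\begin{enumerate}
\item[(a)] $\|B\|_{C^3(Q)}\le\Lambda$ in the gauge of $Q$;
\item[(b)] $F_B^+=0$ where $\delta\le1/10$;
\item[(c)] $B$ is gauge equivalent to $B_*$ within distance $1/10$ of each center.
\end{enumerate}
For the seeds used below, $\Lambda$ depends only on $N$. By (a), the transition functions between the cube gauges are bounded in $C^4$.

We cancel $F_B^+$ by an explicit cloud of small instantons. For a triple $t_\alpha\in{\rm su}(N)$ with $[t_\alpha,t_\beta]=\epsilon_{\alpha\beta\gamma}t_\gamma$, put $M_{\mu\nu}=\eta^\alpha_{\mu\nu}t_\alpha$. The well-known ansatz of \cite{CF} has the property
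\begin{equation}
a_\mu=-M_{\mu\nu}\partial_\nu\ln\phi
\quad\Longrightarrow\quad
F_a^+=\frac{\Delta\phi}{2\phi}\,M , \label{ansatz}
\end{equation}
where $\Delta=\partial_\mu\partial_\mu$. Indeed, since $\eta^\alpha\eta^\beta=-\delta^{\alpha\beta}-\epsilon^{\alpha\beta\gamma}\eta^\gamma$, the derivative terms of $\eta^\beta_{\mu\nu}F^\alpha_{\mu\nu}$ give $2\delta^{\alpha\beta}\Delta\ln\phi$, and the commutator gives $2\delta^{\alpha\beta}|\partial\ln\phi|^2$.

Take the standard triple in a $2\times2$ block, and finitely many $g\in{\rm SU}(N)$ such that the $gt_\alpha g^{-1}$ span ${\rm su}(N)$ for each $\alpha$. This is possible because ${\rm su}(N)$ is simple. Let $M_j$ be the forms belonging to the triples $g(\pm t_1,\pm t_2,\pm t_3)g^{-1}$ with an even number of minus signs. Then $\sum_jM_j=0$. Sums of pairs give every $2\eta^\alpha\otimes gt_\alpha g^{-1}$, so the $M_j$ span the ${\rm su}(N)$-valued self-dual forms. Choose linear functionals $c_j$ with $f=\sum_jc_j(f)M_j$. In the gauge of $Q$ we define
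\begin{equation}
w_{Qj}=\theta_Q\Big[\kappa\zeta-\frac{c_j(F_B^+)}{2\pi^2}\Big].
\end{equation}
By (a) and (b), the constant $\kappa$ can be fixed so large that
\begin{equation}
\theta_Q\zeta\le w_{Qj}\le C\theta_Q\zeta,\qquad
\|w_{Qj}\|_{C^2}\le C,\qquad
2\pi^2\sum_{Q,j}w_{Qj}M_j=-F_B^+ . \label{weights}
\end{equation}
In sums over $Q$, each term is read in its own gauge, as an adjoint field.

Let $G\ge0$ be a $\Z^4$-periodic solution of $-\Delta G=4\pi^2(\sum_{x\in\Z^4}\delta_x-1)$. Thus $\Delta G=4\pi^2$ off the lattice, and $G_0(y)=G(y)-|y|^{-2}$ is smooth near $0$. Fix distinct points $y_{sj}\in\R^4/\Z^4$. For small $\eps$, with $1/\eps$ an integer, and for $Q$ of class $s$, we set
\begin{equation}
\phi_{Qj}=1+\eps^2w_{Qj}(x)\,G(x/\eps-y_{sj}),\qquad
(a_{Qj})_\mu=-(M_j)_{\mu\nu}\partial_\nu\ln\phi_{Qj},\qquad
a=\sum_{Q,j}a_{Qj}. \label{cloud}
\end{equation}
The points of $\eps(\Z^4+y_{sj})$ are the poles of type $(s,j)$. Let $r_{sj}\le\eps$ be the distance to these poles, and let $r=\min r_{sj}$. Distinct poles are at least $\eps/C$ apart.

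For $r\ge\eps^2$, the derivatives of $\phi_{Qj}-1$ of order $n\le2$ are bounded by $C\eps^4r_{sj}^{-2-n}$. Therefore
\[
|a_{Qj}|\le C\eps^4r_{sj}^{-3},\qquad
\frac{\Delta\phi_{Qj}}{2\phi_{Qj}}=2\pi^2w_{Qj}+O(\eps^4r_{sj}^{-3}).
\]
At each point only boundedly many $a_{Qj}$ are nonzero, and all but at most one of them are $O(\eps)$. The cross terms of the curvature, between $B$ and $a_{Qj}$ and between different $a_{Qj}$, are thus $O(\eps^4r^{-3})$. By (\ref{ansatz}) and (\ref{weights}) the terms of order one cancel, and we obtain $|F^+_{B+a}|\le C\eps^4r^{-3}$.

It remains to treat the ball of radius $2\eps^2$ about a pole $p$ of type $(s,j)$. If this ball misses the support of $\theta_Q\zeta$ for every $Q$ of class $s$, the terms of type $(s,j)$ vanish on it. Then $F^+_{B+a}=O(\eps)$ there, and we change nothing. Otherwise the ball lies in one such cube $Q$, and in its gauge we write
\[
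B+a=I_p+Z_p,\qquad (I_p)_\mu=-(M_j)_{\mu\nu}\partial_\nu\ln\phi_p,\qquad
\phi_p=1+\frac{\eps^4w_{Qj}(p)}{r^2}.
\]
Here $I_p$ is zero if $w_{Qj}(p)=0$. If not, it is the BPST solution of size $\eps^2w_{Qj}(p)^{1/2}$ in the singular gauge. On the shell $\eps^2\le r\le2\eps^2$, the difference
\[
\phi_{Qj}-\phi_p=\eps^4\,\frac{w_{Qj}(x)-w_{Qj}(p)}{r^2}
+\eps^2w_{Qj}(x)\,G_0\Big(\frac{x-p}{\eps}\Big)
\]
has derivatives of order $n\le2$ bounded by $C\eps^{2-2n}$. Hence $|Z_p|\le C$ and $|\partial Z_p|+|I_p|\le C\eps^{-2}$ on the shell. We replace $B+a$ by $I_p+\chi(r/\eps^2)Z_p$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The self-dual curvature is then $O(\eps^{-2})$ on the shell and zero inside it.

We call the resulting field $\hat A$. It is a smooth connection once we pass to the regular gauge in each instanton core; the transition function depends on $(x-p)/|x-p|$ and not on the size. We have shown that
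\begin{equation}
|F^+_{\hat A}|\le\frac{C\eps^4}{(r+\eps^2)^3},\qquad
\hat A=B\ \mbox{ where }\delta\le1/30. \label{error}
\end{equation}
There are finitely many poles modulo $\Z^4$, so by (\ref{weights}) the nonzero sizes have a positive lower bound independent of the seed. Consequently there is $\lambda=\lambda(\eps)\le\eps^2$, independent of the seed, such that every ball of radius $\lambda$ has a gauge with $|\hat A|\le1/\lambda$ and $|\partial\hat A|\le1/\lambda^2$.

\subsection{Completion to an exact solution}

We introduce a local length $\xi$ and a norm by
\begin{equation}
\xi=\max\Big\{\lambda,\ \frac14\Big(\frac1{30}-\delta\Big)\Big\},\qquad
\|f\|=\max\Big\{\sup_x\int_{|y-x|\le1}\frac{|f(y)|}{|x-y|^2}\,d^4y,\ \
\operatorname*{ess\,sup}\,\xi^2|f|\Big\}. \label{norm}
\end{equation}
For fixed $\eps$ this norm is equivalent to the $L^\infty$ norm. The Cauchy-Schwarz inequality gives
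\begin{equation}
\big\||v||v'|\big\|^2\le\big\||v|^2\big\|\,\big\||v'|^2\big\|,\qquad
\|v\|^2\le C\big\||v|^2\big\|. \label{cs}
\end{equation}

The error of $\hat A$ is small in this norm:
\begin{equation}
\|F^+_{\hat A}\|\le C\eps. \label{small}
\end{equation}
On the support of $F^+_{\hat A}$ we have $\xi=\lambda$, so the second entry of the norm is at most $C\eps^2$. For the first entry, bound (\ref{error}) by the sum over poles of $C\eps^4(|y-p|+\eps^2)^{-3}$, each term restricted to $|y-p|\le\eps$. Each term has integral $O(\eps^5)$. The poles with $2\eps\le|x-p|\le2$ therefore contribute at most $C\eps^5\sum_p|x-p|^{-2}\le C\eps$. Boundedly many poles are closer to $x$. By the rearrangement inequality, each of them contributes at most $C\eps^4\int_0^\infty r(r+\eps^2)^{-3}dr\le C\eps^2$.

In the rest of this subsection, $\nabla$, $d^+$ and $d^*$ are covariant with respect to $\hat A$. We allow complexified adjoint fields, with their Hermitian norm. For a self-dual form $u$ we have $(d^*u)_\mu=\nabla_\nu u_{\mu\nu}$, and the product rule for the $\eta^\alpha$ gives the Weitzenb\"ock formula
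\begin{equation}
2d^+d^*u=\nabla^*\nabla u+\mathcal Ru,\qquad|\mathcal Ru|\le C|F^+_{\hat A}|\,|u|. \label{weitz}
\end{equation}

Let $O$ be any ball and $f\in L^\infty$. The problem $\nabla^*\nabla u=f$ in $O$, $u=0$ on $\partial O$, has a unique solution, which lies in $W^{2,p}(O)$ for all finite $p$. We extend $u$ by zero and estimate it independently of $O$. Let $\mathcal K$ be the kernel of $(1-\Delta)^{-1}$. It is positive, has integral one, is comparable to $|x|^{-2}$ for $|x|\le1$, and decays exponentially. In particular, $\mathcal K*|f|\le C\|f\|$. The gradient of $|u|^2$ vanishes on $\partial O$, so the identity $\Delta|u|^2=2|\nabla u|^2-2{\rm Re}(u,f)$ holds on all of $\R^4$. It follows that
\begin{equation}
|u|^2-\mathcal K*|u|^2+2\mathcal K*|\nabla u|^2=2\mathcal K*{\rm Re}(u,f). \label{boch}
\end{equation}
Let $|u|$ attain its maximum $\bar u$ at $x_0$. At this point (\ref{boch}) gives
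\[
\mathcal K*\big(\bar u^2-|u|^2+2|\nabla u|^2\big)(x_0)\le C\bar u\|f\|.
\]
The integrand is nonnegative. We keep only the integral over the nearest ball $D$, on which $\mathcal K(x_0-\cdot)\ge1/C$ and $\hat A$ is gauge equivalent to $B_*$. By (\ref{poinc}), this integral is at least $\bar u^2/C$. Using (\ref{boch}) once more, we find
\begin{equation}
\sup|u|\le C\|f\|,\qquad\sup\,\mathcal K*|\nabla u|^2\le C\|f\|^2. \label{lin1}
\end{equation}
On the ball of radius $\xi(x)$ about $x$, the function $\xi$ varies by a bounded factor, and there is a gauge with $\xi|\hat A|+\xi^2|\partial\hat A|\le C$. We rescale this ball to unit size and use the interior $W^{2,p}$ estimate with $p>4$. At distance at least one from $\partial O$, this gives
\begin{equation}
\xi\,|\nabla u|\le C\|f\|. \label{lin2}
\end{equation}

These local solutions combine into an approximate inverse of $d^+$ with finite range. Let $\ell$ be a large integer, and divide $\R^4$ into the blocks $\ell(m+[0,1)^4)$, $m\in\Z^4$. Let $O_m$ be the ball of radius $3\ell$ about the center of block $m$. Let the $\chi_m$ be translates of one smooth cutoff, equal to $1$ on the block and supported in the concentric ball of radius $2\ell$, with $|d\chi_m|\le C/\ell$. Let $u_m$ solve the above problem in $O_m$, with the restriction of $f$ to block $m$ as source. By (\ref{weitz}), the operator
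\[
Pf=2\sum_m\chi_m\,d^*u_m
\]
satisfies
\[
d^+Pf=f+Ef,\qquad Ef=\sum_m\big[\chi_m\mathcal Ru_m+2(d\chi_m\wedge d^*u_m)^+\big].
\]
A unit ball meets at most $C$ of the balls $O_m$. Equations (\ref{cs})--(\ref{lin2}) therefore give
\begin{equation}
\big\||Pf|^2\big\|\le C\|f\|^2,\qquad\|Ef\|\le C(\eps+1/\ell)\|f\|. \label{PE}
\end{equation}

The field $A=\hat A+Pf$ satisfies (\ref{asd}) precisely when $f$ is a fixed point of
\begin{equation}
\Phi(f)=-F^+_{\hat A}-Ef-(Pf\wedge Pf)^+. \label{Phi}
\end{equation}
By (\ref{cs}), (\ref{small}) and (\ref{PE}), there is $C_1=C_1(N)$ such that, for $\|f\|,\|f'\|\le\sqrt\eps$,
\begin{equation}
\|\Phi(0)\|\le C_1\eps,\qquad
\|\Phi(f)-\Phi(f')\|\le C_1(1/\ell+\sqrt\eps)\,\|f-f'\|. \label{lip}
\end{equation}
We now fix $\ell$ large and $\eps$ small, depending only on $N$, so that
\begin{equation}
\Theta\,C_1(1/\ell+\sqrt\eps)\le\frac12,\qquad
\Theta=(1+2R_0)^6,\qquad R_0=\frac1{\sin^2(\pi/2N)}. \label{choice}
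\end{equation}
We also take $\eps$ small enough for two further requirements in Sections 3 and 4.1. The margin $\Theta$ is needed in the next subsection. The map $\Phi$ is a contraction of the ball $\|f\|\le\sqrt\eps$ into itself. Its iterates, started at $0$, converge geometrically and uniformly in the seed to an ${\rm su}(N)$-valued fixed point $f$.

The correction $b=Pf$ is of class $W^{1,p}_{\rm loc}$, $p>4$, and hence continuous. The interior estimate bounds $F_A$ in $L^p$ on unit balls, uniformly in position and seed. Thus $F_A$ is as small as we wish in $L^2$ on all balls of some fixed radius. We use the following regularity theorem \cite{Uhl,DK}. A $W^{1,p}$ solution of (\ref{asd}) on a ball of radius $r_0$, with sufficiently small $\|F\|_{L^2}$, is made smooth by a $W^{2,p}$ gauge transformation, and $|F|\le Cr_0^{-2}\|F\|_{L^2}$ on the ball of half the radius. The transition functions between these smooth gauges are smooth, and every bundle over $\R^4$ is trivial. We have proved the following.

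\medskip\noindent
\emph{For every seed, the field $A=\hat A+b$ is gauge equivalent to a smooth solution of (\ref{asd}) on $\R^4$, and}
\begin{equation}
|F_A|\le K,\qquad|b|\le C\sqrt\eps/\xi, \label{sol}
\end{equation}
\emph{where $K$ depends only on $N$.}

\subsection{Wilson loop of the classical field}

We now take center vortices as the seed. Put $L=20\ell$. For each of the six pairs $\mu<\nu$, consider the planes on which $x_\mu$ and $x_\nu$ have fixed values in $\frac14+L\Z$. Label all these planes $\Sigma_i$, and let $(r_i,\vartheta_i)$ be polar coordinates transverse to $\Sigma_i$. Let $Y=(i/N)\,{\rm diag}(1,\dots,1,1-N)$, so that $e^{2\pi Y}=\omega$. For occupation numbers $n_i\in\{0,1\}$, we define on the complement of the planes
\begin{equation}
B^{\rm sg}(n)=B_*+Y\sum_in_i\,[\chi(20r_i)-1]\,d\vartheta_i. \label{vortex}
\end{equation}
We call this the singular gauge.

On a cube $Q$ the singularities are removed by $g_Q=\exp(Y\sum n_i\vartheta_i)$, where the sum runs over the planes meeting $Q$. There are at most six of them. The map $g_Q$ is single-valued in ${\rm SU}(N)/\Z_N$. A plane which misses a cube stays at distance at least $1/4$ from it, so the transition functions $g_Q^{-1}g_{Q'}$ are smooth. We thus have a smooth ${\rm SU}(N)/\Z_N$ connection on $\R^4$. In a global trivialization it is an ${\rm su}(N)$-valued potential $B(n)$, unique up to ${\rm SU}(N)$ gauge transformations because $\R^4$ is simply connected. The tubes $r_i\le1/10$ avoid the region $\delta\le1/10$ and the support of $B_*$. Hence $B(n)$, with the gauges $g_Q$, is a seed, and $\Lambda$ does not depend on $n$ or $L$. Let $A(n)$ be the solution built from it.

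We write all fields in the singular gauge, so that the maps $\Phi_n$ of (\ref{Phi}) act on one and the same Banach space. Let $\Gamma$ be a loop which avoids the planes and the poles, and let $\nu_i$ be its winding number around $\Sigma_i$. Lifted to ${\rm SU}(N)$, the transformation from the singular gauge to the global one has monodromy $\omega^{n_i}$ around $\Sigma_i$. Therefore
\begin{equation}
W_\rho(\Gamma;A(n))=\omega^{k\sum_in_i\nu_i}\;W_\rho\big(\Gamma;\hat A^{\rm sg}(n)+b(n)\big). \label{factor}
\end{equation}

Let the $n_i$ be independent, each equal to $0$ or $1$ with probability $1/2$, and denote the average by $\langle\cdot\rangle$. The first factor of (\ref{factor}) alone would give an area law. The difficulty is that the second factor depends on every $n_i$ through $b$, and could undo the exponentially precise cancellation. We exclude this by continuing the occupation numbers to complex values.

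Let $\Gamma$ be a simple, piecewise smooth, planar loop, and let $k\not\equiv0\pmod N$. The squares of the Jacobians of the six coordinate projections of its plane add up to one. So one projection $\Gamma'$ is a simple curve enclosing an area of at least $\Area(\Gamma)/\sqrt6$. The planes $\Sigma_i$ perpendicular to this coordinate plane project to a square grid of spacing $L$. Let $J$ be the set of those which project inside $\Gamma'$, at a distance greater than $8\ell$ from it. Then $\nu_i=\pm1$ for $i\in J$. The squares of side $L$ centered at these grid points cover all interior points farther than $2L$ from $\Gamma'$. Hence
\begin{equation}
L^2|J|\ge\frac{\Area(\Gamma)}{\sqrt6}-CL(|\Gamma|+L). \label{count}
\end{equation}

Fix the $n_i$ with $i\notin J$. For $z\in\mathbb C^J$ with $|z_i-\frac12|\le R_0$, define
\begin{equation}
\Phi_z=\sum_{n\in\{0,1\}^J}\ \prod_{i\in J}z_i^{n_i}(1-z_i)^{1-n_i}\ \Phi_n. \label{interp}
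\end{equation}
This agrees with $\Phi_n$ at $z=n$. At a given point, $\hat A^{\rm sg}$ involves only planes within distance $2$, and $P$ and $E$ have range $5\ell$. So, for fixed $f$, the restriction of $\Phi_n(f)$ to the unit ball about $x$ involves only planes within distance $8\ell$ of $x$. Since $L=20\ell$, there are at most six such planes. On this ball all other variables sum out of (\ref{interp}), and the moduli of the remaining coefficients add up to at most $(1+2R_0)^6=\Theta$.

The norm (\ref{norm}) is a supremum of seminorms, each of which involves one unit ball. Therefore $\Phi_z$ obeys (\ref{lip}) with $C_1$ replaced by $\Theta C_1$, however large $J$ is. By (\ref{choice}) it has a fixed point $f(z)$ with $\|f(z)\|\le\sqrt\eps$. The iterates are polynomials in $z$ and converge uniformly, so $f(z)$ is holomorphic.

At points of $\Gamma$, neither $\hat A^{\rm sg}$ nor the operator $P$ depends on the $n_i$ with $i\in J$. Extending $\rho$ to ${\rm SL}(N,\mathbb C)$, we obtain a holomorphic function
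\[
H(z)=W_\rho\big(\Gamma;\hat A^{\rm sg}+Pf(z)\big),
\]
which equals the second factor of (\ref{factor}) at $z=n$. Parallel transport by $\hat A^{\rm sg}$ is unitary, and $|Pf(z)|\le C\sqrt\eps/\lambda$. Gronwall's inequality gives $|H(z)|\le e^{c'|\Gamma|}$, with $c'$ depending only on $N$ and $\rho$.

Suppose that a function $h$ of one variable is holomorphic for $|z-\frac12|<R_0$, with $|h|\le1$. By the Schwarz lemma, $h(0)$ and $h(1)$ differ from $h(\frac12)$ by at most $1/R_0$. Therefore
\[
\Big|\frac{h(0)+\omega^{\pm k}h(1)}2\Big|\le\cos\frac\pi N+\frac1{R_0}=\cos^2\frac\pi{2N}.
\]
We apply this to the variables of $H$ in turn. Each step leaves a holomorphic function of the remaining variables and reduces the bound by this factor. Averaging finally over the $n_i$ with $i\notin J$, we get
\[
|\langle W_\rho(\Gamma;A(n))\rangle|\le\Big(\cos\frac\pi{2N}\Big)^{2|J|}e^{c'|\Gamma|}.
\]
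Together with (\ref{count}), this yields
\begin{equation}
|\langle W_\rho(\Gamma;A(n))\rangle|\le\exp[-\sigma\Area(\Gamma)+c_\rho|\Gamma|],\qquad
\sigma=-\frac{2\ln\cos(\pi/2N)}{\sqrt6\,L^2}>0. \label{area}
\end{equation}
For $|\Gamma|\ge1$, the additive constant from (\ref{count}) has been absorbed into $c_\rho$. For $|\Gamma|<1$, the right side exceeds one as soon as $c_\rho\ge\sigma$.

Almost every translate of a given loop avoids the planes and the poles. Moreover, the construction commutes with translations by $L\Z^4$. If we translate $A(n)$ by a uniform vector in $[0,L)^4$ and then apply a uniform random rotation, we therefore obtain an ensemble which is invariant under translations and rotations, and in which (\ref{area}) holds for every simple planar loop.

The same law can be read from one solution. Define the position average
\[
\overline W_\rho(\Gamma;A)=\lim_{R\to\infty}\frac1{(2R)^4}\int_{[-R,R]^4}W_\rho(\Gamma+x;A)\,d^4x .
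\]
The action of $L\Z^4$ on $n$ is ergodic, because translation by $L(1,1,1,1)$ moves every plane off to infinity. Each iterate of $\Phi_n$ depends locally on finitely many $n_i$, so the Wilson loops are measurable in $n$. We apply the pointwise ergodic theorem to $L^{-4}\int_{[0,L)^4}W_\rho(\Gamma+x;A(n))\,d^4x$. For almost every $n$, it shows that $\overline W_\rho$ exists and equals the mean of this quantity, for all $\rho$ and all polygons with rational vertices. Any piecewise smooth loop can be deformed into such a polygon while sweeping out an arbitrarily small area. Since $|F_A|\le K$, this changes $W_\rho$ arbitrarily little, uniformly in position and in $n$. The equality thus extends to all loops, and we arrive at our first result.

\medskip\noindent
{\bf (I)} \emph{For every $N\ge2$ and almost every $n$, the smooth self-dual solution $A=A(n)$ has $|F_A|\le K$ and satisfies
\[
|\overline W_\rho(\Gamma;A)|\le\exp[-\sigma\Area(\Gamma)+c_\rho|\Gamma|]
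\]
for all simple, piecewise smooth loops in all planes, and all irreducible $\rho$ of nonzero $N$-ality. The same bound holds for the mean over a translation- and rotation-invariant ensemble of such solutions.}

\subsection{String tension and physical interpretation}

For an $R\times T$ rectangle of any orientation, (I) gives
\begin{equation}
V(R)=\liminf_{T\to\infty}\Big(-\frac1T\ln|\overline W_\rho|\Big)\ge\sigma R-2c_\rho .
\end{equation}
Thus $\sigma$ is a lower bound for the string tension. A dilation multiplies $\sigma$ and $K$ by the same factor, so $\sigma$ can be given any value, with a field strength bounded by an $N$-dependent multiple of $\sigma$. Solutions with an exactly known tension are given in Section 4.2.

Each part of the solution has its own role. The vortices disorder the loop. The small instantons cancel the self-dual curvature of the vortices without changing their center flux. The background $B_*$ makes adjoint fields massive, so that the response to one vortex stays close to it.

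Some average is unavoidable in (I). Take any smooth potential, fix $R$ and $T$, and let $U_j$ be the holonomy around $[0,R]\times[0,jT]$, based at the origin and traversed counterclockwise. Since ${\rm SU}(N)$ is compact, there are $j<j'$ for which $U_j^{-1}U_{j'}$ is arbitrarily close to $1$. This matrix is conjugate to the holonomy around $[0,R]\times[jT,j'T]$. So every potential has arbitrarily wide and long rectangles on which $W_\rho$ is close to $1$. An area law without averaging, as in \cite{FS14}, can hold only for specially placed loops.

The field must also be non-commuting. If a smooth solution takes values in a commutative subalgebra, the components of its field strength are harmonic. If they are bounded, they are constant. In an ensemble of such fields with $|F|\le K$, the mean Wilson loop of a square in a fixed plane is therefore $\int e^{it\Area}\,d\mu(t)$, where $\mu$ is a probability measure of compact support. Exponential decay in the area would give $\mu$ a real-analytic density. Having compact support, this density would vanish, which is a contradiction. In particular, (I) cannot hold for a field with a fixed color direction.

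\section{Expression of lattice fields in terms of exact solutions}

Let an arbitrary $U_e\in{\rm SU}(N)$ be given on each positively oriented link $e$ of $\Z^4$. Write $U_e=\exp Y_e$, with $Y_e\in{\rm su}(N)$ and $|Y_e|\le C$. Let $t\in[0,1]$ be the coordinate along $e$, and let $x_\perp$ be the transverse coordinates. We attach to $e$ two local one-forms
\[
\Omega_e=\psi(t)\,[1-\chi(10|x_\perp|)]\,dt,\qquad
\tilde\Omega_e=\tilde\psi(t)\,[1-\chi(10|x_\perp|)]\,dt.
\]
Here $\psi$ and $\tilde\psi$ are smooth, have integral one, and are supported in $(0.4,0.5)$ and $(0.5,0.6)$, respectively. For parameters $X_e\in{\rm su}(N)$ with $|X_e|\le1$, we put
\begin{equation}
B(X)=B_*+\sum_e\big(Y_e\Omega_e+X_e\tilde\Omega_e\big).
\end{equation}
All terms have disjoint supports, and the link terms are flat where $\delta\le1/10$. Thus $B(X)$ is a seed, with the global gauge on every cube and with $\Lambda$ independent of $U$ and $X$. Its holonomy along $e$ is $U_e\exp X_e$.

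Let $A(X)$ be the corresponding solution. On the links we have $\hat A=B$ and $\xi=1/120$, so (\ref{sol}) gives $|b|\le C\sqrt\eps$ there. It follows that
\begin{equation}
\Hol_eA(X)=U_e\exp(X_e)\,R_e(X),\qquad|R_e(X)-1|\le C\sqrt\eps, \label{links}
\end{equation}
with $R_e(X)\in{\rm SU}(N)$. We shall choose $X$ so that all these errors cancel at once.

The set $\mathcal X=\prod_e\{|X_e|\le1\}$ is compact and convex in the product topology, and each $R_e$ is continuous on it. To see the latter, note that by (\ref{weights}) the set of poles carrying an instanton does not depend on $X$. All the fields $\hat A(X)$ are thus connections on one bundle. On a bounded set they depend continuously, in $C^1$, on finitely many $X_e$. The solution of each Dirichlet problem depends continuously, in $W^{2,p}$, on its coefficients and its source. By induction, each iterate of $\Phi$, restricted to a bounded set, depends continuously in $L^\infty$ on finitely many $X_e$. The same holds for its image under $P$, in the supremum norm. Since the iteration converges uniformly in $X$, the restriction of $b$ to $e$ is continuous in $X$, and so is $R_e$.

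For small $\eps$, the map $X\mapsto(-\ln R_e(X))_e$ therefore sends $\mathcal X$ continuously into itself. The Schauder-Tychonoff theorem provides a fixed point, at which $\exp(X_e)R_e(X)=1$ for every $e$. Passing to a global smooth gauge may rotate the frames at the lattice sites. Since ${\rm SU}(N)$ is connected, a further smooth gauge transformation restores them. After a dilation we obtain our second result.

\medskip\noindent
{\bf (II)} \emph{For every ${\rm SU}(N)$ gauge field $U$ on the lattice $a_0\Z^4$, there is a smooth self-dual solution $A$ on $\R^4$ such that
\[
\Hol_eA=U_e\ \mbox{ for every link }e,\qquad|F_A|\le K/a_0^2,
\]
where $K$ depends only on $N$.}

\medskip
The power of $a_0$ is optimal, because a plaquette holonomy differs from $1$ by at most $Ca_0^2\sup|F_A|$.

\section{Quantum fluctuations}

\subsection{Action for fluctuations around the solutions}

Let $A$ be any of the solutions constructed above, with $a_0=1$, and let $q$ be a smooth fluctuation of compact support. The density $|F|^2$ is the sum of $2|F^+|^2$ and a multiple of the topological density, and $q$ changes the latter by the derivative of a compactly supported form. Hence
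\begin{equation}
\int\big(|F_{A+q}|^2-|F_A|^2\big)=2\int\big|d_A^+q+(q\wedge q)^+\big|^2\ge0. \label{min}
\end{equation}
In the background Feynman gauge we add $\int|d_A^*q|^2$. The quadratic action is then proportional to $\int|\mathcal Dq|^2$, where $\mathcal D=d_A^*\oplus\sqrt2\,d_A^+$. The gluon operator is $\mathcal D^*\mathcal D$, and the ghost operator is $\nabla_A^*\nabla_A$.

On each ball $D$, the field $A$ differs from $B_*$ by $O(\sqrt\eps)$ in a suitable gauge. For small $\eps$, (\ref{poinc}) therefore holds for $\nabla_A$ as well. We apply the ordinary Poincar\'e inequality to the function $|u|$ on the unit cell containing $D$, and use Kato's inequality $|d|u||\le|\nabla_Au|$:
\[
\int_{\rm cell}|u|^2\le C\Big(\int_D|u|^2+\int_{\rm cell}\big|d|u|\big|^2\Big)
\le C\int_{\rm cell}|\nabla_Au|^2 .
\]
Summing over the cells gives $\nabla_A^*\nabla_A\ge m_0^2$, where $m_0>0$ depends only on $N$.

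The gluon spectrum follows by the standard argument for self-dual backgrounds \cite{tH76,DK}. Since $F_A^+=0$, we have $d_A^+d_A=0$, and the Weitzenb\"ock formula (\ref{weitz}) for $A$ has no curvature term. Thus $\mathcal D\mathcal D^*$ consists of four copies of $\nabla_A^*\nabla_A$. The operators $\mathcal D^*\mathcal D$ and $\mathcal D\mathcal D^*$ have the same nonzero spectrum, which gives our third result.

\medskip\noindent
{\bf (III)} \emph{The solutions in (I) and (II) minimize the action under all variations of compact support. On $L^2(\R^4)$, the spectrum of the ghost operator lies in $[m_0^2,\infty)$, and that of the gluon operator lies in $\{0\}\cup[m_0^2,\infty)$.}

\medskip
The zero modes are the infinitesimal self-dual deformations. The number $m_0$ is a gap of the quadratic action, and should not be identified with the mass gap of the interacting theory.

\subsection{Wilson loop of the path integral and the Coulomb term}

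Let $\mu$ be a probability measure on lattice gauge fields for which the expectations of products of Wilson loops are invariant under $\Z^4$. We first find one lattice field $U$ which displays all these expectations. Divide each shell $[-2^{n+1},2^{n+1})^4\setminus[-2^n,2^n)^4$ into cubes of side $2^{\lfloor n/2\rfloor}$, and treat $[-1,1)^4$ as one more cube. Fill the links starting in each cube from an independent sample of $\mu$.

Consider a fixed product of Wilson loops, averaged over its lattice translates in $[-R,R]^4$. The fraction of translates which are not contained in a single cube tends to zero, so the mean of this average tends to the $\mu$-expectation. Each translate is correlated with only $O(R^2)$ others, so the variance is $O(R^{-2})$. By Chebyshev's inequality and the Borel-Cantelli lemma, the average converges almost surely. There are countably many products, so one $U$ serves for all of them. Applying (II) to $U$, we obtain a smooth self-dual solution $A_\mu$, with $|F|\le K$, such that
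\begin{equation}
\lim_{R\to\infty}\frac1{(2R+1)^4}\sum_{x\in\Z^4\cap[-R,R]^4}\ \prod_lW_{\rho_l}(\Gamma_l+x;A_\mu)
=\int\prod_lW_{\rho_l}(\Gamma_l;U)\,d\mu(U) \label{master}
\end{equation}
for all finite families of lattice loops and representations.

We may take for $\mu$ any infinite-volume limit of Wilson's path integral on periodic lattices, at any coupling. The right side of (\ref{master}) then contains all quantum fluctuations, without a Gaussian approximation. For example, for the weight $\exp(N\beta\sum_p{\rm Re\,Tr}\,U_p)$ with $0\le\beta<1/24$, fundamental rectangular loops are bounded by a constant times $e^{-c\Area}$ with $c>0$, uniformly in the volume \cite{CNS}. The solution $A_\mu$ inherits this bound.

We finally choose $\mu$ so that the potential can be calculated. Let $\sigma_0>0$ and $g>0$ be arbitrary. For each pair of directions $\mu<\nu$, take independent variables $n^{\mu\nu}(x_\mu,x_\nu)\in\Z_N$. Each is set to zero with probability $e^{-\sigma_0}$, and is otherwise drawn uniformly from $\Z_N$. Then $\omega^{kn}$ has mean $e^{-\sigma_0}$ for $k\not\equiv0$. Define $l^{\mu\nu}$ and the central link variables $z$ by
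\[
l^{\mu\nu}(x_\mu+1,x_\nu)-l^{\mu\nu}(x_\mu,x_\nu)=n^{\mu\nu}(x_\mu,x_\nu),\qquad
l^{\mu\nu}(0,x_\nu)=0,\qquad
z_{x,\nu}=\prod_{\mu<\nu}\omega^{l^{\mu\nu}(x_\mu,x_\nu)}.
\]
The $\mu\nu$ plaquette of $z$ at $x$ equals $\omega^{n^{\mu\nu}(x_\mu,x_\nu)}$.

Let $G_d$ be the Green's function of the lattice Laplacian on $\Z^d$. Let $T^1,\dots,T^{N-1}$ be diagonal Hermitian generators with ${\rm Tr}\,T^aT^b=\frac12\delta^{ab}$. Independently of $z$, take a centered Gaussian field $\varphi$, and set
\[
\langle\varphi^a_{x,\mu}\varphi^b_{y,\nu}\rangle=(N+1)g^2\delta^{ab}\delta_{\mu\nu}G_4(x-y),\qquad
U_e=z_e\exp\Big(i\sum_a\varphi_e^aT^a\Big).
\]
Let $\Gamma$ be a simple lattice loop in a coordinate plane, with link current $j$. The plaquettes of $z$ inside $\Gamma$ are independent, and every fundamental weight has squared length $(N-1)/2N$. With $C_F=(N^2-1)/2N$, the fundamental Wilson loop in (\ref{master}) is therefore exactly
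\begin{equation}
W(\Gamma)=\exp\Big[-\sigma_0\Area(\Gamma)-\frac{g^2C_F}2\sum_{x,y,\nu}j_{x,\nu}\,G_4(x-y)\,j_{y,\nu}\Big]. \label{exact}
\end{equation}
For an $R\times T$ rectangle, the two spatial sides make a contribution which stays bounded as $T\to\infty$. For the temporal sides we use $\sum_tG_4(t,{\bf x})=G_3({\bf x})$ and $G_3({\bf x})=1/(4\pi|{\bf x}|)+O(|{\bf x}|^{-3})$ \cite{LL}. We obtain
\begin{align}
V(R)=-\lim_{T\to\infty}\frac{\ln W}T
&=\sigma_0R+g^2C_F\,[G_3(0)-G_3(R,0,0)]\nonumber\\
&=\sigma_0R-\frac{g^2C_F}{4\pi R}+{\rm const}+O(R^{-3}). \label{cornell}
\end{align}
In the adjoint representation $z$ drops out. The $N-1$ zero weights then give $W_{\rm adj}\ge1/(N+1)$ for every loop, so adjoint charges are not confined.

A linear plus Coulomb potential, of the form sought in \cite{FS14}, is thus realized in all six coordinate planes by one smooth and stable solution. Since $\sigma_0$ and $g$ were arbitrary, the same calculation shows that the classical equation and stability do not determine these parameters. Their physical values have to come from the quantum measure.

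\section{Conclusions}

We have constructed smooth self-dual ${\rm SU}(N)$ solutions on $\R^4$, with bounded field strength, whose position-averaged Wilson loops obey an area law for all simple planar loops. We have also shown that every lattice gauge field extends exactly to a solution with the same bound on the field strength. One classical field can therefore reproduce the Wilson loops of the lattice path integral, or a prescribed linear plus Coulomb potential. The fluctuations around these fields have no negative modes and have a gap above the zero modes. For general planar loops the area law is an upper bound, while the exact formulas apply to lattice loops. The weight of these solutions in the continuum path integral has not been determined here.

\begin{thebibliography}{99}
\bibitem{Wil} K.~G.~Wilson, Phys. Rev. D {\bf 10} (1974) 2445.
\bibitem{GAM} A.~Gonz\'alez-Arroyo and A.~Montero, \emph{Do classical configurations produce confinement?}, arXiv:hep-th/9604017.
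\bibitem{FS14} K.~Fukushima and H.~Sato, \emph{Example of an explicit function for confining classical Yang-Mills fields with quantum fluctuations in the path integral scheme}, arXiv:1402.0450.
\bibitem{FS17} K.~Fukushima and H.~Sato, arXiv:1705.03767.
\bibitem{Tau} C.~H.~Taubes, J. Differential Geom. {\bf 19} (1984) 517; \emph{The stable topology of self-dual moduli spaces}, J. Differential Geom. {\bf 29} (1989) 163.
\bibitem{Don} S.~K.~Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal. {\bf 3} (1993) 179.
\bibitem{Tsu} M.~Tsukamoto, \emph{Gluing an infinite number of instantons}, Nagoya Math. J. {\bf 188} (2007) 107.
\bibitem{MT} S.~Matsuo and M.~Tsukamoto, \emph{Instanton approximation, periodic ASD connections, and mean dimension}, arXiv:0909.1141.
\bibitem{tH78} G.~'t~Hooft, Nucl. Phys. B {\bf 138} (1978) 1.
\bibitem{Gre} J.~Greensite, \emph{Confinement from center vortices: a review of old and new results}, arXiv:1610.06221.
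\bibitem{Lus17} M.~L\"uscher, \emph{Stochastic locality and master-field simulations of very large lattices}, arXiv:1707.09758.
\bibitem{LNT} F.~Lenz, J.~W.~Negele and M.~Thies, Phys. Rev. D {\bf 69} (2004) 074009.
\bibitem{DP} D.~Diakonov and V.~Petrov, Phys. Rev. D {\bf 76} (2007) 056001.
\bibitem{TU} Y.~Tanizaki and M.~\"Unsal, arXiv:2201.06166.
\bibitem{Kon} K.-I.~Kondo, arXiv:2601.01928.
\bibitem{HT} Y.~Hayashi and Y.~Tanizaki, \emph{Doubly-periodic instanton via the ADHM method and the self-dual monopole-center vortex chain}, arXiv:2611.00639.
\bibitem{Leu} H.~Leutwyler, Nucl. Phys. B {\bf 179} (1981) 129.
\bibitem{Lus82} M.~L\"uscher, Commun. Math. Phys. {\bf 85} (1982) 39.
\bibitem{Wit} E.~Witten, \emph{A note on lattice definition of gauge theories with chiral fermions}, arXiv:2611.05051.
\bibitem{OS} K.~Osterwalder and E.~Seiler, Ann. Phys. {\bf 110} (1978) 440.
\bibitem{CNS} S.~Cao, R.~Nissim and S.~Sheffield, \emph{Dynamical approach to area law for lattice Yang-Mills}, arXiv:2509.04688.
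\bibitem{tH76} G.~'t~Hooft, Phys. Rev. D {\bf 14} (1976) 3432.
\bibitem{BPST} A.~A.~Belavin, A.~M.~Polyakov, A.~S.~Schwartz and Yu.~S.~Tyupkin, Phys. Lett. B {\bf 59} (1975) 85.
\bibitem{CF} E.~Corrigan and D.~B.~Fairlie, Phys. Lett. B {\bf 67} (1977) 69; G.~'t~Hooft, unpublished; R.~Jackiw, C.~Nohl and C.~Rebbi, Phys. Rev. D {\bf 15} (1977) 1642.
\bibitem{Uhl} K.~K.~Uhlenbeck, Commun. Math. Phys. {\bf 83} (1982) 11 and 31.
\bibitem{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The Geometry of Four-Manifolds} (Oxford University Press, 1990).
\bibitem{LL} G.~F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, 2010), Section 4.3.
\end{thebibliography}

\end{document}
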